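\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\cpx}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\olo}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Unstable blowups via Riemann--Roch on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Stoppa's formula for the Donaldson--Futaki invariant of the blowup of a polarised manifold along a $0$-cycle. The points have arbitrary multiplicities and are allowed to collide. Blowing up changes the total weight by an Euler characteristic on a curve, the union of the thickened orbits of the points, and Riemann--Roch on this curve produces the Chow weight.
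\end{abstract}

\section{Introduction}\label{intro}

This note concerns the effect of blowing up points on K-stability. Recall from \cite{Do02} that a test configuration for a polarised manifold has a Donaldson--Futaki invariant $F$. The manifold is \emph{K-semistable} if $F\geq 0$ for all test configurations, and \emph{K-unstable} otherwise. K-polystable manifolds are K-semistable by definition.

Let $(X,L)$ be a connected polarised complex manifold of dimension $n\geq2$. Take finitely many distinct points $p_i\in X$ and positive integers $a_i$, and let $Z$ be the subscheme with ideal $\prod_i\cI_{p_i}^{a_i}$. If $E$ is the exceptional divisor of $\Bl_ZX$, then $L^\gamma(-E)$ is ample for $\gamma\gg0$. A one-parameter subgroup $\alpha:\cpx^*\to\Aut(X)$ moves $Z$ in a family $\{\alpha(t)Z\}$, with scheme-theoretic closure $Y\subset X\times\cpx$, and
\[\cX=\Bl_Y(X\times\cpx)\]
is a test configuration for $(\Bl_ZX,L^\gamma(-E))$. Write $F(X)$ for the Futaki invariant of $\alpha$ on $(X,L)$, and $\CH$ for the Chow weight of a $0$-cycle. Sections \ref{config}--\ref{futaki} contain the definitions. We prove the following result, which is \cite[Theorem 1.3]{St10}.

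\begin{teo}[Stoppa]\label{main}
As $\gamma\to\infty$,
\[F(\cX)=F(X)\,\gamma^n-\CH\Big(\sum_i a_i^{n-1}p_i,\alpha\Big)\frac{\gamma}{2(n-2)!}+O(1).\]
If $(X,L)$ is K-polystable, or just K-semistable, and $\sum_i a_i^{n-1}p_i$ is Chow unstable, then $(\Bl_ZX,L^\gamma(-E))$ is K-unstable for all $\gamma\gg0$.
\end{teo}

It has two applications in \cite{St10}. The second is a partial converse to the theorem of Arezzo and Pacard \cite{AP} on constant scalar curvature K\"ahler (cscK) metrics.

\begin{cor}[Stoppa]\label{applications}
Let $\sum_i a_i^{n-1}p_i$ be Chow unstable.
\begin{enumerate}
\item If $(X,L)$ is asymptotically Chow polystable, then $(\Bl_ZX,L^\gamma(-E))$ is asymptotically Chow unstable for $\gamma\gg0$.
\item If $c_1(L)$ contains a cscK metric, then the class $c_1(L)-\epsilon[E]$ on $\Bl_ZX$ contains none for all sufficiently small rational $\epsilon>0$.
\end{enumerate}
\end{cor}

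When $\alpha$ fixes the points, Theorem \ref{main} comes from counting weights in the ideal sheaf sequence of a thickening of $Z$; see Sz\'ekelyhidi \cite{Sz} and Della Vedova--Zuddas \cite{DVZ}. The difficulty in general is that several points can have the same limit as $t\to0$. The central fibre of $\cX$ may then have components besides the blowup of $X$ along the limit of $Z$. Stoppa decomposes this fibre, computes traces on the pieces, and shows by a local dimension count that the unknown contributions cancel, apart from terms independent of $\gamma$. The same method is used in \cite{St09,SS}.

Two later approaches work with the family as a whole. Della Vedova \cite{DV} obtains the formula from an expansion of the CM line bundle of a blown-up family, which also covers centres of positive dimension, together with the Paul--Tian theorem identifying its weight with $F$. Dervan and Ross \cite[Section 5]{DR}, who also cover K\"ahler classes, compactify over $\proj^1$ and compute intersection numbers with the canonical class. Their computation takes place on the blowup of a smooth centre, whereas $Y_{\mathrm{red}}$ is singular as soon as two points collide.

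We take from \cite{DV,DR} the idea of working on the total space, from \cite{DR} the use of the compactification in this problem, and from \cite{St10} the observation that terms independent of $\gamma$ need not be computed. The step which shortens the proof is the following. After compactifying, weights are Euler characteristics, so the change caused by blowing up is an Euler characteristic on a thickening of the curve $Y$. By Riemann--Roch on that curve, its dependence on $\gamma$ involves only the degree of $L$ on each orbit and the \emph{generic} multiplicity along it. Neither is affected by collisions. This gives an exact formula for the weight in one line, equation \eqref{key}. We need no description of the central fibre, no determinant line bundles, no canonical class and no resolution, and colliding points require no separate treatment.

\medskip
\noindent\textbf{Notation.} Pullbacks and restrictions of a line bundle keep its name. If a closed subscheme $W$ has ideal $\cI_W$, then $rW$ is the subscheme with ideal $\cI_W^r$. On a blowup, $\olo(1)$ is the ideal sheaf of the exceptional divisor. The group $\cpx^*$ acts on sections by $(\tau\cdot s)(x)=\tau\cdot s(\tau^{-1}x)$, so the coordinate $t$ of $\cpx$ has weight $-1$.

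\section{Test configurations and their compactifications}\label{config}

A \emph{test configuration} for a polarised variety $(M,N)$ consists of a flat projective morphism $\cM\to\cpx$, a relatively ample line bundle $\cN$, and a $\cpx^*$-action on $(\cM,\cN)$ lifting multiplication on $\cpx$, such that the fibre over $1$ is $(M,N)$. Let $h_\cM(r)$ be the dimension of $H^0(\cM_0,\cN^r)$ and $w_\cM(r)$ the sum of its weights. By flatness, $h_\cM(r)=\chi(M,N^r)$ for $r\gg0$.

Fix a lift of $\alpha$ to $L$. Then $\cP=X\times\cpx$, with the line bundle $L$ and the action $\tau(x,t)=(\alpha(\tau)x,\tau t)$, is a test configuration for $(X,L)$. We abbreviate $h_\cP,w_\cP$ to $h,w$. The subscheme $Y\subset\cP$ is the closure of the orbit of $Z\times\{1\}$, and we equip $\cX=\Bl_Y\cP$ with $\cL=L^\gamma\otimes\olo(1)$.

The pair $(\cX,\cL)$ is a test configuration for $\gamma\gg0$. Indeed $\cX$ is integral and dominates $\cpx$, so it is flat \cite[II.7.16, III.9.7]{Ha}, and $\cL$ is relatively ample for $\gamma\gg0$ \cite[Exercise II.7.14]{Ha}. The action lifts because $Y$ is invariant. Over $\cpx^*$ it identifies $(\cP,Y)$ with $(X\times\cpx^*,Z\times\cpx^*)$, so the fibre over $1$ is $(\Bl_ZX,L^\gamma(-E))$.

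For any test configuration, the action identifies the part over $\cpx^*$ with $(M,N)\times\cpx^*$. Gluing in $(M,N)\times(\proj^1-\{0\})$ gives a flat family $f:\ov\cM\to\proj^1$ with a relatively ample line bundle $\ov\cN$. The next lemma is well known from the work of Wang \cite{Wa} and Odaka \cite{Od}; see also \cite{BHJ}.

\begin{lemma}\label{euler}
For $r\gg0$ we have $\chi(\ov\cM,\ov\cN^r)=w_\cM(r)+h_\cM(r)$.
\end{lemma}

\begin{proof}
For $r\gg0$ the higher direct images of $\ov\cN^r$ vanish and $\cV=f_*\ov\cN^r$ is a vector bundle with fibre $H^0(\cM_0,\cN^r)$ at $0$. Lift an eigenbasis of this fibre, with weights $m_j$, to eigensections $s_j$ of $\cV$ over $\cpx$. They form a frame on an invariant neighbourhood of $0$, hence on all of $\cpx$. The sections $t^{m_j}s_j$ are invariant, that is, constant in the trivialisation over $\cpx^*$, so they extend to a frame on $\proj^1-\{0\}$. Therefore $\cV\cong\bigoplus_j\olo_{\proj^1}(m_j)$, whose Euler characteristic is $\sum_j(m_j+1)$.
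\end{proof}

Let $(\ov\cP,\ov L)$ be the compactification of $(\cP,L)$, and let $\ov Y\subset\ov\cP$ be $Y$ glued to $Z\times(\proj^1-\{0\})$. Since blowing up is local on the base,
\[\ov\cX=\Bl_{\ov Y}\ov\cP,\qquad \ov\cL=\ov L^\gamma\otimes\olo(1).\]
The reduced irreducible components of $\ov Y$ are the closures $C_i$ of the orbits $\{(\alpha(t)p_i,t)\}$. Each is a section of $\ov\cP\to\proj^1$, and is the compactification of a test configuration for the point $p_i$. Let $\lambda_i$ be the weight of $\alpha$ on the fibre of $L$ at $q_i=\lim_{t\to0}\alpha(t)p_i$. Lemma \ref{euler} gives $\chi(C_i,\ov L^r)=r\lambda_i+1$, so
\begin{equation}\label{degree}
\deg\big(\ov L|_{C_i}\big)=\lambda_i.
\end{equation}

\section{Chow weights of 0-cycles}\label{chow}

This section only fixes the definition of $\CH$. For large $k$ write
\[h(k)=c_0k^n+c_1k^{n-1}+O(k^{n-2}),\qquad w(k)=b_0k^{n+1}+b_1k^n+O(k^{n-1}),\]
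and embed $X$ in the space of lines of $V=H^0(X,L^k)^*$. The Mumford weight of $p_i$ is the least weight occurring in a vector $v_i\in V$ representing it. This is the weight of the line representing $q_i$, namely $-k\lambda_i$. To make the action special linear one subtracts from each weight of $V$ their mean $-w(k)/h(k)$. The Chow form $\prod_iv_i^{m_i}$ of a cycle $\sum_im_ip_i$ then has Mumford weight $k\,\CH_k$, where
\[\CH_k=\sum_im_i\Big(\frac{w(k)}{k\,h(k)}-\lambda_i\Big).\]
The \emph{Chow weight} is the limit as $k\to\infty$,
\begin{equation}\label{chowweight}
\CH\Big(\sum_im_ip_i,\alpha\Big)=\sum_im_i(\kappa-\lambda_i),\qquad\kappa=\frac{b_0}{c_0}.
\end{equation}
It does not depend on the lift of $\alpha$ to $L$. Following the Hilbert--Mumford criterion, a cycle is \emph{Chow unstable} if its Chow weight is positive for some $\alpha$.

\begin{rem}
The expansion in \cite{St10} is obtained with $\CH_\gamma$, and the dependence on $\gamma$ is then suppressed. Since $\CH_\gamma=\CH+O(\gamma^{-1})$, it is the same statement with either weight. The limit \eqref{chowweight} is the coefficient which determines the sign of the linear term, and is the weight used in \cite{SS}. If $(X,L)$ is asymptotically Chow semistable, then $\CH_k=\CH$ for all large $k$: the Chow weight $w(k)/h(k)-\kappa k$ of $X$ itself \cite[Section 3]{DVZ} changes sign when $\alpha$ is inverted, so it vanishes.
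\end{rem}

\section{Computing the Donaldson--Futaki invariant}\label{futaki}

For a test configuration $\cM$ of relative dimension $n$ and $r\gg0$, the functions $h_\cM$ and $w_\cM$ are polynomials
\[h_\cM(r)=c_0'r^n+c_1'r^{n-1}+\cdots,\qquad w_\cM(r)=b_0'r^{n+1}+b_1'r^n+\cdots,\]
and the Donaldson--Futaki invariant \cite{Do02}, normalised as in \cite{St10}, is
\[F(\cM)=\frac{c_1'}{c_0'}\,b_0'-b_1'.\]
It is unchanged when a constant multiple of $r\,h_\cM(r)$ is added to $w_\cM(r)$. By definition $F(X)=F(\cP)=\kappa c_1-b_1$.

We use two textbook facts.

\medskip
\noindent(A) Let $\pi:\Bl_WM\to M$ be the blowup of a projective variety along any closed subscheme. For $r\gg0$ one has $\pi_*\olo(r)=\cI_W^r$ and $R^j\pi_*\olo(r)=0$ for $j>0$. These are Serre's theorems for $\operatorname{Proj}\bigoplus_r\cI_W^r$; see \cite[Lemma 5.4.24]{La}. By the projection formula and the sequence $0\to\cI_W^r\to\olo_M\to\olo_{rW}\to0$, every line bundle $N$ on $M$ then satisfies
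\[\chi\big(\Bl_WM,N\otimes\olo(r)\big)=\chi(M,N)-\chi(rW,N).\]

\noindent(B) Riemann--Roch for curves. Let $C$ be a projective scheme, possibly nonreduced and with embedded points, whose reduced irreducible components $C_i$ have dimension one. Let $\ell_i$ be the length of $\olo_C$ at the generic point of $C_i$. Every line bundle $N$ on $C$ satisfies
\[\chi(C,N)=\chi(\olo_C)+\sum_i\ell_i\deg\big(N|_{C_i}\big).\]
See \cite[Proposition 7.5.7]{Liu} or \cite[Tag 0AYQ]{Stacks}.

\medskip
Over $\proj^1-\{0\}$ the curve $r\ov Y$ is a product with fibre $rZ$. Its length at the generic point of $C_i$ is therefore
\begin{equation}\label{length}
\ell_i(r)=\dim\olo_{X,p_i}/\mathfrak m_{p_i}^{a_ir}=\binom{a_ir+n-1}{n}=\frac{a_i^nr^n}{n!}+\frac{a_i^{n-1}r^{n-1}}{2(n-2)!}+\cdots.
\end{equation}

\begin{lemma}\label{exact}
There is a function $e(r)$, independent of $\gamma$, such that for each large $\gamma$ and all $r\geq r_0(\gamma)$,
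\begin{align}
h_\cX(r)&=h(\gamma r)-\sum_i\ell_i(r),\label{dim}\\
w_\cX(r)&=w(\gamma r)-\gamma r\sum_i\lambda_i\ell_i(r)+e(r).\label{weight}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{dim} is (A) for $Z\subset X$. Now apply (A) to $\ov Y\subset\ov\cP$, and (B) to the curve $r\ov Y$. In view of \eqref{degree} this gives
\begin{equation}\label{key}
\chi(\ov\cX,\ov\cL^r)=\chi(\ov\cP,\ov L^{\gamma r})-\gamma r\sum_i\lambda_i\ell_i(r)-\chi(\olo_{r\ov Y}).
\end{equation}
By Lemma \ref{euler} the first two Euler characteristics are $w_\cX(r)+h_\cX(r)$ and $w(\gamma r)+h(\gamma r)$. Subtracting \eqref{dim} leaves \eqref{weight}, with $e(r)=\sum_i\ell_i(r)-\chi(\olo_{r\ov Y})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Equation \eqref{weight} for a single value of $\gamma$ shows that $e(r)$ is a polynomial $e_0r^{n+1}+e_1r^n+\cdots$ for large $r$. For each fixed $\gamma$ we may compute $F(\cX)$ with $w_\cX(r)-\kappa\gamma r\,h_\cX(r)$ in place of $w_\cX(r)$. Since $w(k)-\kappa k\,h(k)=-F(X)k^n+O(k^{n-1})$, Lemma \ref{exact} gives
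\[w_\cX(r)-\kappa\gamma r\,h_\cX(r)=-F(X)\gamma^nr^n+\gamma r\sum_i(\kappa-\lambda_i)\ell_i(r)+e(r)+O(r^{n-1}).\]
Reading off the coefficients of $r^{n+1}$ and $r^n$ with \eqref{length}, we obtain the exact formula
\begin{align*}
F(\cX)={}&F(X)\gamma^n-\frac{\gamma}{2(n-2)!}\sum_ia_i^{n-1}(\kappa-\lambda_i)\\
&-e_1+\frac{c_1'}{c_0'}\Big(e_0+\frac{\gamma}{n!}\sum_ia_i^n(\kappa-\lambda_i)\Big).
\end{align*}
By \eqref{dim}, the leading coefficients of $h_\cX$ are $c_0'=c_0\gamma^n+O(1)$ and $c_1'=c_1\gamma^{n-1}+O(1)$, with $c_0>0$. Thus $c_1'/c_0'=O(\gamma^{-1})$, and the second line is bounded as $\gamma\to\infty$. By \eqref{chowweight} this proves the expansion.

Suppose that $(X,L)$ is K-semistable and that $\sum_ia_i^{n-1}p_i$ has positive Chow weight for some $\alpha$. Inverting $\alpha$ changes the sign of $F(X)$, so $F(X)=0$. The expansion now shows that $F(\cX)<0$ for all $\gamma\gg0$.
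\end{proof}

\begin{proof}[Proof of Corollary \ref{applications}]
Asymptotic Chow semistability implies K-semistability \cite[Theorem 3.9]{RT}, and so does the existence of a cscK metric in the class of the polarisation \cite{Do05}. In each case, apply the implication to $X$, then Theorem \ref{main}, then the contrapositive of the implication to $\Bl_ZX$. Part 2 needs the theorem for large rational $\gamma=1/\epsilon$. The proof above covers this case, with the same function $e$, on restricting $r$ to multiples of the denominator of $\gamma$.
\end{proof}

\begin{exa}
As a check on the signs, take $(X,L)=(\proj^2,\olo_{\proj^2}(1))$, the single point $p=[1:0:0]$ with multiplicity one, and $\alpha(t)=\operatorname{diag}(t,1,1)$. Then $\lambda=-1$ and $\kappa=-1/3$, so $\CH=2/3$ and the theorem gives $F(\cX)=-\gamma/3+O(1)$. Counting monomials by their order of vanishing $j$ at $p$, we find directly
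\[h_\cX(r)=\sum_{j=r}^{\gamma r}(j+1),\qquad w_\cX(r)=\sum_{j=r}^{\gamma r}(j-\gamma r)(j+1),\qquad F(\cX)=-\frac{(\gamma-1)^2}{3(\gamma+1)}.\]
\end{exa}

\begin{rem}
Once $\alpha$ is lifted to $L$, smoothness of $X$ and the form of $Z$ enter only through \eqref{length}. So the expansion holds for any $0$-dimensional subscheme of any polarised variety, with $a_i^{n-1}/(2(n-2)!)$ replaced by the coefficient of $r^{n-1}$ in the Hilbert--Samuel polynomial of $\cI_Z$ at $p_i$. One may also replace $\cP$ by any test configuration for $(X,L)$, taking $q_i$ in its central fibre. This gives the extension of the formula used in \cite{St09}.
\end{rem}

\end{document}
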